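\documentclass[a4paper,USenglish]{lipics-v2019}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\hideLIPIcs
\nolinenumbers

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\ensuremath{\mathrm{CAT}(-1)}\xspace}
\newcommand{\Reduce}{\mathit{Reduce}}
\newcommand{\Solve}{\mathit{Solve}}
\newcommand{\etal}{\emph{et~al.}}

\title{Exact hyperbolic TSP in every dimension and at every density}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
We give exact algorithms for the traveling salesman problem in the hyperbolic space $\Hyp^d$ of any fixed dimension. For arbitrary sets of $n$ points the running time is $2^{O(n^{1-1/d})}$. If $d\geq 3$ and the points have pairwise distance at least $\alpha$, it drops to $2^{O(n^{1-1/(d-1)}\max(1,1/\alpha)^{1/(d-1)})}$, so well-spaced instances cost as much as Euclidean instances in one dimension less. This answers two questions of Kisfaludi-Bak (2020), without the polylogarithmic factors that they allowed. A reduction from 3-SAT shows that the power of $n$ is optimal for every spacing between $n^{-1/d}$ and a constant, under the Satisfiability Hypothesis. The algorithm tolerates dense clusters, needs only the distance matrix, and runs in $2^{O(n^{1-\eps})}$ time in every locally doubling geodesic Gromov hyperbolic space.
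\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) we look for a shortest cycle through $n$ given points. The dynamic program of Bellman~\cite{Bellman} and Held and Karp~\cite{HeldKarp} finds one in $O(2^nn^2)$ time for arbitrary distances. Euclidean instances can be solved much faster. Kann~\cite{Kann} and Hwang~\etal~\cite{Hwang} obtained $n^{O(\sqrt n)}$ time in the plane, Smith and Wormald~\cite{SmithW} obtained $n^{O(n^{1-1/d})}$ time in $\Reals^d$, and De~Berg~\etal~\cite{BergBKK} improved this to $2^{O(n^{1-1/d})}$. There are also polynomial time approximation schemes, due to Arora~\cite{Arora} and Mitchell~\cite{Mitchell}.

Approximation is well understood in negative curvature too. Krauthgamer and Lee~\cite{KL} gave an approximation scheme for a large class of Gromov hyperbolic spaces. This class includes $\Hyp^d$, the $d$-dimensional hyperbolic space of curvature $-1$. Recently, Kisfaludi-Bak~\etal~\cite{KOSW} matched the best Euclidean dependence on the error in $\Hyp^d$.

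Exact algorithms have been confined to the plane. A point set is \emph{$\alpha$-spaced} if its pairwise distances are at least $\alpha$. Kisfaludi-Bak~\cite{KB} solved TSP on $\alpha$-spaced sets in $\Hyp^2$ in $n^{O(\log^2n)\max(1,1/\alpha)}$ time, and observed that the algorithm of Hwang~\etal\ handles all sets in $\Hyp^2$ in $n^{O(\sqrt n)}$ time. Both algorithms depend on planarity. For $d\geq3$ we know of no earlier $2^{O(n^{1-\eps})}$ algorithm, even for well-spaced points. The paper~\cite{KB} asks whether, up to polylogarithmic factors, the exponent $n^{1-1/(d-1)}$ can be reached for constant spacing in $\Hyp^d$, and whether $n^{1-1/d}$ can be reached for all point sets. It also asks for a parameter that, unlike $\alpha$, is not ruined by a few close pairs.

We answer both questions on higher dimensions affirmatively, and we give such a parameter. The \emph{density} $k(p)$ of a point $p\in P$ is the number of points of $P$ within distance $1$ of $p$, including $p$ itself.

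\begin{theorem}\label{thm:main}
Fix $d\geq2$, and let $P\subset\Hyp^d$ consist of $n$ points with densities $k_1\geq\dots\geq k_n$. A shortest tour of $P$ can be computed deterministically
\begin{itemize}
\item[(i)] in $2^{O(n^{1-1/d})}$ time, and
\item[(ii)] if $d\geq 3$, in $2^{O(\sigma(P))}$ time, where $\sigma(P)=\sum_{i=1}^n\big(k_i^{1/d}/i\big)^{1/(d-1)}$.
\end{itemize}
In particular, if $d\geq3$ and $P$ is $\alpha$-spaced, then the time is $2^{O(n^{1-1/(d-1)}\max(1,1/\alpha)^{1/(d-1)})}$.
\end{theorem}

For example, TSP in $\Hyp^3$ takes $2^{O(n^{2/3})}$ time in general and $2^{O(\sqrt n)}$ time for constant spacing. Adding $m$ arbitrary points to a constant-spaced set creates only $O(m)$ points of more than constant density, and their density is $O(m)$. Hence $\sigma(P)=O(n^{1-1/(d-1)}+m^{1-1/d})$ for such a set. In $\Hyp^3$ we can thus add $n^{3/4}$ arbitrary points and keep the $2^{O(\sqrt n)}$ bound.

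The proof does not use the symmetry of $\Hyp^d$, and it yields an exact counterpart to the scheme of Krauthgamer and Lee. Roughly, a space has \emph{growth $(d,h)$} if its small balls are $d$-dimensional and its balls of large radius $R$ have size $O(e^{hR})$. Precise definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:general}
Fix a geodesic metric space $X$. Let $P\subset X$ be a set of $n$ points, given by its distance matrix, and let $k$ be its largest density.
\begin{itemize}
\item[(i)] If $X$ is a \CAT space of growth $(d,h)$ with $h>1$, then a shortest tour of $P$ can be computed in $2^{O(\lambda^{1/h}n^{1-1/h})}$ time. Here $\lambda=k^{1-h/d}$ if $h<d$, $\lambda=\log(2k)$ if $h=d$, and $\lambda=1$ if $h>d$.
\item[(ii)] If $X$ is Gromov hyperbolic and locally doubling, then a shortest tour of $P$ can be computed in $2^{O(n^{1-\eps})}$ time, where $\eps>0$ depends only on $X$.
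\end{itemize}
\end{theorem}

Part (i) covers all complete simply connected manifolds whose sectional curvature lies between $-1$ and some smaller constant.

Lower bounds in this area have usually been based on the Exponential Time Hypothesis, but refutations of that hypothesis were recently announced; see~\cite{SH}. We therefore rely on the weaker \emph{Satisfiability Hypothesis} (SH)~\cite{StearnsH,SH}, which says that there is no $\eps>0$ for which 3-SAT on formulas of size $m$ can be solved in $2^{O(m^{1-\eps})}$ time. In Section~\ref{sec:lower} we show that under SH the power of $n$ in Theorem~\ref{thm:main} is optimal for $d\geq3$ and every spacing $n^{-\beta}$ with $0\leq\beta\leq1/d$. This does not exclude saving a factor $n^{o(1)}$ in the exponent.

\paragraph*{Adapting algorithms from Euclidean space.}
The algorithms of~\cite{Kann,SmithW,BergBKK} rest on the \emph{Packing Property}: a region of diameter $r$ meets only $O(1)$ edges of length at least $r$ in an optimal tour. As shown in~\cite{KB}, this is false in hyperbolic space. A large regular polygon is an optimal tour of its vertices, and all of its sides can be longer than the radius of its incircle. The substitute found in~\cite{KB} bounds the number of edges that cross a narrow strip around a segment, and it is specific to the plane.

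\paragraph*{Our techniques.}
We recover the Packing Property by measuring the tour in a metric other than the one in which it is optimal. Draw $P$ in the Poincar\'e ball, and let $\rho$ be the \emph{Euclidean} distance of the drawing. We prove that a shortest \emph{hyperbolic} tour has only $O(1)$ edges of $\rho$-length at least $r$ with an endpoint in any set of $\rho$-diameter $r$. The reason is that such edges, although their endpoints may be very far apart in $\Hyp^d$, all pass through one hyperbolic ball of at most constant radius, where a rerouting argument applies. This is the new ingredient in Theorem~\ref{thm:main}(i).

The same drawing explains the loss of a dimension. A well-spaced set accumulates at the boundary sphere, so it has dimension $d-1$ with respect to $\rho$ at all scales. Dense clusters enlarge its covering numbers by a factor that we can quantify. We prove a separator theorem for unions of sets with different factors, and combine it with the rank-based approach~\cite{BCKN}. Finally, $\rho$ can be written in terms of hyperbolic distances alone, and the formula defines a metric in every \CAT space.

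Several ideas come from earlier work. Rerouting along parts of edges is used in~\cite{KB}. Our form of the Packing Property is essentially the lankiness of Le and Than~\cite{LeThan}. Cutting with a ball of random radius goes back to~\cite{HarPeled,HPM}, and was applied to sets of low fractal dimension in~\cite{SS,LeThan}. Counting the possible crossings cell by cell, and using the rank-based approach for geometric TSP, are due to De~Berg~\etal~\cite{BergBKK}. Separators of size $n^{1-1/(d-1)}$ are known for graphs with short edges in $\Hyp^d$~\cite{BST,KBinter}, with analogues for hyperbolic groups~\cite{HMT}. These do not apply directly to a tour, whose edges are unknown and can be arbitrarily long. The metric $\rho$ is a version of the uniformization of Bonk, Heinonen and Koskela~\cite{BHK}, and it extends Bourdon's boundary metric~\cite{Bourdon} to the interior.

\paragraph*{Computational model.}
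Sums of distances must be compared exactly, so we use a real RAM, as in~\cite{BergBKK,KB}. It can evaluate square roots, $\ln$ and $\exp$. The ambient space is fixed, and its parameters may enter both the algorithm and the hidden constants. We assume $n\geq3$, and $\log$ has base $2$.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Hyperbolic spaces.}
We refer to~\cite{BH} for background. Let $X$ be a geodesic metric space. We write $|pq|$ for distance, and fix a geodesic $pq$ between any two points. Choose a base point $o$; if only a distance matrix is given, take $o\in P$. Put $|p|=|op|$. For $0\leq t\leq|p|$, let $p[t]$ be the point of $op$ at distance $t$ from $o$. We use the following facts.

\begin{itemize}
\item \emph{Gromov products.}\\
The Gromov product is $(p|q)=(|p|+|q|-|pq|)/2$. It is nonnegative and satisfies
\[|p|-|pq|\leq(p|q)\leq|p|.\]
The space is \emph{Gromov hyperbolic} if there is a constant $\delta$ such that $(p|u)\geq\min\{(p|q),(q|u)\}-\delta$ for all $p,q,u$ and every base point.

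\item \emph{Fellow traveling.}\\
Let $t\leq\min(|p|,|q|)$. We have $(p|p[t])=(q|q[t])=t$ and $(p[t]\,|\,q[t])=t-|p[t]q[t]|/2$. Two applications of hyperbolicity give each of
\begin{align}
(p|q)\geq t\ &\Longrightarrow\ |p[t]q[t]|\leq4\delta,\label{eq:fellow}\\
|p[t]q[t]|\leq1\ &\Longrightarrow\ (p|q)\geq t-\tfrac12-2\delta.\label{eq:converse}
\end{align}

\item \emph{\CAT spaces.}\\
These are the geodesic spaces whose triangles are at least as thin as those of $\Hyp^2$. They are Gromov hyperbolic, and they include $\Hyp^d$. For any points $o,p,q,u$ of such a space there are points $\bar o,\bar p,\bar q,\bar u\in\Hyp^2$ such that the quadrilaterals $opqu$ and $\bar o\bar p\bar q\bar u$ have the same side lengths, while $|\bar o\bar q|\geq|oq|$ and $|\bar p\bar u|\geq|pu|$~\cite[II.1.11]{BH}.

\item \emph{The Poincar\'e ball.}\\
In this model $\Hyp^d$ is the open unit ball of $\Reals^d$. If $o$ is the origin, then the usual distance formula can be rearranged to
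\begin{equation}\label{eq:rho}
\|p-q\|=\frac{\sinh(|pq|/2)}{\cosh(|p|/2)\cosh(|q|/2)},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.
\end{itemize}

\paragraph*{Growth.}
A set \emph{splits into $N$ pieces of diameter $r$} if it has a partition into at most $N$ sets of diameter at most $r$. The space $X$ has \emph{growth $(d,h)$}, for reals $d,h\geq1$, if every ball of radius $R$ splits
\begin{itemize}
\item into $O((R/r)^d)$ pieces of diameter $r$ whenever $0<r\leq R\leq1$, and
\item into $O(e^{hR})$ pieces of diameter $1$.
\end{itemize}
Together these imply the first bound for all $R=O(1)$ as well. Comparing volumes shows that $\Hyp^d$ has growth $(d,d-1)$. Likewise, a complete simply connected $d$-manifold with curvature in $[-b^2,-1]$ is a \CAT space of growth $(d,b(d-1))$.

A space is \emph{locally doubling} if every ball of radius $r\leq1$ can be covered by $O(1)$ balls of radius $r/2$. Such a space, if geodesic, has growth $(d,h)$ for some $d$ and $h$. The first bound follows by iteration. For the second, if $N$ balls of radius $1/2$ cover a ball of radius $R$, then the concentric unit balls cover the ball of radius $R+1/2$. So each increase of $R$ by $1/2$ costs only a constant factor.

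\paragraph*{Representative sets of matchings.}
We use the rank-based approach in the following form. Two parallel edges count as a cycle here.

\begin{theorem}[Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}]\label{thm:rank}
Let $\cM$ be a family of weighted perfect matchings on a nonempty set $U$. In $|\cM|\,2^{O(|U|)}$ time one can find a subfamily $\cM'$ of size at most $2^{|U|-1}$ with the following property. If $N$ is a perfect matching on $U$ that forms a single cycle with some $M\in\cM$, then it forms a single cycle with some $M'\in\cM'$ whose weight is at most that of $M$.
\end{theorem}

The algorithm uses the weights only to sort $\cM$, so they may be real numbers.

\section{A separator for Hyperbolic TSP}\label{sec:sep}

Let $\rho$ be a symmetric nonnegative function on the pairs of $P$. In the next three definitions, lengths and diameters are measured by $\rho$.
\begin{itemize}
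\item The function $\rho$ is \emph{$D$-doubling} if, for all $R$, every subset of $P$ of diameter at most $R$ splits into $D$ pieces of diameter $R/2$.
\item A set $A\subseteq P$ is \emph{$(\lambda,h)$-thin} if, for all $R\geq r>0$, every subset of $A$ of diameter at most $R$ splits into $\lambda(R/r)^h$ pieces of diameter $r$. We always take $\lambda\geq1$.
\item A tour is \emph{$\kappa$-packed} if, for all $r>0$ and all $A\subseteq P$ of diameter at most $r$, at most $\kappa$ of its edges have length at least $r$ and an endpoint in $A$.
\end{itemize}
Given $d$ and $h$, put
\[\Lambda(k)=\sum_{i\geq0}e^{-hi}\min(k,e^{di}).\]
Splitting the sum at $e^{di}=k$ shows that $\Lambda(k)$ is $O(k^{1-h/d})$ if $h<d$, is $O(\log (2k))$ if $h=d$, and is $O(1)$ if $h>d$. Our main geometric statement is the following.

\begin{lemma}\label{lem:main}
Let $X$ be a geodesic Gromov hyperbolic space of growth $(d,h)$. There is a constant $\eta\in(0,1]$, equal to $1$ if $X$ is \CAT, such that for every finite $P\subset X$ we can compute in polynomial time a metric $\rho$ on $P$ with these properties.
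\begin{itemize}
\item[(i)] The metric $\rho$ is $O(1)$-doubling.
\item[(ii)] If all points of $A\subseteq P$ have density at most $k$, then $A$ is $(O(\Lambda(k)),h/\eta)$-thin for $\rho$.
\item[(iii)] Every tour of $P$ that is shortest in the metric of $X$ is $O(1)$-packed for $\rho$.
\end{itemize}
\end{lemma}

We first prove this lemma and then construct the separator.

\paragraph*{Changing the metric.}
It is convenient to calculate with the function
\[g(p,q)=e^{-(p|q)}\min(1,|pq|),\]
which takes values in $[0,1]$ but need not be a metric.

\begin{lemma}\label{lem:metric}
There is a constant $\eta\in(0,1]$, equal to $1$ if $X$ is \CAT, and a metric $\rho$ on $P$ computable in polynomial time, such that $g^\eta/4\leq\rho\leq2g^\eta$.
\end{lemma}

\begin{proof}
If $X$ is \CAT, define $\rho(p,q)$ as the right side of~\eqref{eq:rho}. Expanding gives
\[\rho(p,q)=e^{-(p|q)}\,\frac{2(1-e^{-|pq|})}{(1+e^{-|p|})(1+e^{-|q|})},\]
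and $\min(1,x)/2\leq1-e^{-x}\leq\min(1,x)$ gives the required bounds. For the triangle inequality, take the comparison quadrilateral $\bar o\bar p\bar q\bar u$ of $opqu$ in the Poincar\'e disk, with $\bar o$ at the origin. By~\eqref{eq:rho},
\[\rho(p,u)\leq\|\bar p-\bar u\|\leq\|\bar p-\bar q\|+\|\bar q-\bar u\|\leq\rho(p,q)+\rho(q,u).\]
The first step uses $|\bar p\bar u|\geq|pu|$, and the last uses $|\bar o\bar q|\geq|oq|$.

In general we have $g(p,u)\leq K\max\{g(p,q),g(q,u)\}$ with $K=\max(e^\delta,2e)$. If $|pq|,|qu|\geq1$, this follows from hyperbolicity. Otherwise we may assume that $|pq|<1$ and $|pq|\leq|qu|$. Then $(p|u)\geq(q|u)-1$ and $|pu|\leq2|qu|$, so $g(p,u)\leq2e\,g(q,u)$. Choose $\eta$ with $K^\eta=2$. Frink's lemma~\cite{Frink,Schroeder} states that if a symmetric function $f$ is positive exactly on distinct pairs and satisfies $f(p,u)\leq2\max\{f(p,q),f(q,u)\}$, then its shortest-path metric lies between $f/4$ and $f$. We apply it to $f=g^\eta$ on $P$.
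\end{proof}

A set of small $g$-diameter has two parts. The part far from $o$ lies in the shadow of a ball of constant radius, and the remaining part is small in $X$.

\begin{lemma}\label{lem:shape}
Let $t\geq0$, and let $A\subset X$ have $g$-diameter at most $e^{-t}$. Put $A^+=\{p\in A:|p|\geq t+1\}$ and $A^-=A\setminus A^+$.
\begin{itemize}
\item[(a)] If $p,q\in A^+$, then $|p[t]q[t]|\leq4\delta$.
\item[(b)] If $p,q\in A^-$, then $|pq|\leq2$ and $|pq|\leq2e^{|p|-t}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|pq|\geq1$, then $g(p,q)\leq e^{-t}$ means that $(p|q)\geq t$. In (a), the same holds if $|pq|<1$, because $(p|q)\geq|p|-|pq|$. So (a) follows from~\eqref{eq:fellow}. In (b), $|pq|\geq1$ implies $|pq|=|p|+|q|-2(p|q)<2$. Hence in all cases $|pq|\leq2\min(1,|pq|)=2g(p,q)e^{(p|q)}\leq2e^{|p|-t}$.
\end{proof}

\paragraph*{Ruling out parallel edges.}
At bounded scales the usual exchange argument works in $X$.

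\begin{lemma}\label{lem:local}
Let $c$ be a constant and let $0<\ell\leq1$. In a shortest tour, $O(1)$ edges of length at least $\ell$ meet any given ball of radius $c\ell$ in $X$.
\end{lemma}

\begin{proof}
Orient the tour. On each such edge $pq$, choose a subsegment $ab$ of length $\ell$ that meets the ball and is oriented like $pq$. These subsegments lie in a ball of radius $(c+1)\ell$, which splits into $O(1)$ pieces of diameter $\ell/2$. Suppose that two edges $pq$ and $p'q'$ have $a,a'$ in a common piece and $b,b'$ in a common piece. Then
\[|pp'|+|qq'|\leq\big(|pa|+\tfrac\ell2+|a'p'|\big)+\big(|qb|+\tfrac\ell2+|b'q'|\big)=|pq|+|p'q'|-\ell.\]
If the edges share an endpoint, this is impossible because $\{pp',qq'\}=\{pq,p'q'\}$. Otherwise, replacing $pq,p'q'$ by $pp',qq'$ gives a shorter tour. So each ordered pair of pieces accounts for at most one edge.
\end{proof}

\begin{lemma}\label{lem:packed}
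Every shortest tour of $P$ is $O(1)$-packed for $g$.
\end{lemma}

\begin{proof}
Since $g\leq1$, it suffices to consider $r=e^{-t}$ with $t\geq0$. Let $A$ have $g$-diameter at most $r$, and let $pq$ be a tour edge with $p\in A$ and $g(p,q)\geq r$. Then $(p|q)\leq t$.

Suppose that $p\in A^+$, and fix a point $p_0\in A^+$. With $p$ as the base point, the Gromov product of $o$ and $q$ equals $|p|-(p|q)\geq|p|-t$. Therefore $|pq|\geq|p|-t\geq1$. By~\eqref{eq:fellow} with base point $p$, the point of $pq$ at distance $|p|-t$ from $p$ is within $4\delta$ of $p[t]$. By Lemma~\ref{lem:shape}(a), the edge thus meets the ball of radius $8\delta$ around $p_0[t]$. Lemma~\ref{lem:local} with $\ell=1$ bounds the number of these edges.

Now suppose that $p\in A^-$. Fix $p_0\in A^-$, and put $\ell=e^{|p_0|-t-3}<1$. By Lemma~\ref{lem:shape}(b), we have $|p_0p|\leq2e^3\ell$ and $|p|\geq|p_0|-2$. If $|pq|<1$, then
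\[|pq|=g(p,q)e^{(p|q)}\geq e^{-t}e^{|p|-1}\geq\ell.\]
So $|pq|\geq\ell$ in every case, and Lemma~\ref{lem:local} applies again.
\end{proof}

\paragraph*{Counting pieces.}

\begin{lemma}\label{lem:thin}
The function $g$ is $O(1)$-doubling on $P$. Every subset of $P$ whose points have density at most $k$ is $(O(\Lambda(k)),h)$-thin for $g$.
\end{lemma}

\begin{proof}
Let $A\subseteq P$ consist of points of density at most $k$, and let its $g$-diameter be at most $R$. As $g\leq1$, we may assume that $R=e^{-t_0}$ and $r=e^{-t}$ with $0\leq t_0\leq t$. Put $m=\lceil t-t_0\rceil$. We show that $A$ splits into
\begin{equation}\label{eq:count}
O\Big((R/r)^h\sum_{i=0}^me^{-hi}\min(k,e^{di})\Big)
\end{equation}
pieces of $g$-diameter $O(r)$. Dividing $r$ by a constant then gives thinness. It also gives the doubling property, because~\eqref{eq:count} is $O(1)$ for every $k$ when $R/r=O(1)$.

Define $A^+$ and $A^-$ by Lemma~\ref{lem:shape} with parameter $t_0$. If $A^+$ is nonempty, let $z$ be one of the points $p[t_0]$ with $p\in A^+$. Then
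\begin{equation}\label{eq:shadow}
|z\,p[u]|\leq u-t_0+4\delta\qquad\text{for all }p\in A^+\text{ and }t_0\leq u\leq|p|.
\end{equation}

First take the points $p\in A^+$ with $|p|\geq t$. By~\eqref{eq:shadow}, the points $p[t]$ lie in a ball that splits into $O((R/r)^h)$ pieces of diameter $1$. Group the points $p$ by the piece containing $p[t]$. By~\eqref{eq:converse}, each group has $g$-diameter $O(r)$. This accounts for the term $i=0$.

Every other point of $A^+$ lies in a layer $t-i\leq|p|<t-i+1$ with $1\leq i\leq m$. By~\eqref{eq:shadow} with $u=|p|$, layer $i$ splits into $O((R/r)^he^{-hi})$ pieces of diameter $1$ in $X$. Each piece has at most $k$ points, so it splits further into $O(\min(k,e^{di}))$ pieces of diameter $e^{-i}$. Within such a piece, $(p|q)\geq t-i-1$, and so $g(p,q)\leq er$. This accounts for the term $i$.

Finally, fix $p_0\in A^-$ and put $\ell=e^{|p_0|-t_0-1}<1$. By Lemma~\ref{lem:shape}(b), the set $A^-$ lies in a ball of radius $2e\ell$. In particular, it has $O(k)$ points. Hence it splits into $O(\min(k,e^{dm}))$ pieces of diameter $\ell e^{-m}$ in $X$. Within such a piece, $(p|q)\geq|p_0|-3$, and so $g(p,q)\leq e^{2-t_0-m}\leq e^2r$. Since $e^m\leq eR/r$, the number of pieces is bounded by the term $i=m$.
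\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $\rho$ from Lemma~\ref{lem:metric}. A ratio $R/r$ between scales of $\rho$ corresponds to a ratio $O((R/r)^{1/\eta})$ between scales of $g$. So (i) and (ii) follow from Lemma~\ref{lem:thin}. For (iii), an edge of $\rho$-length at least $r$ has $g$-length at least $r'=(r/2)^{1/\eta}$. A set of $\rho$-diameter at most $r$ has $g$-diameter $O(r')$, so it splits into $O(1)$ pieces of $g$-diameter $r'$. Apply Lemma~\ref{lem:packed} to each piece.
\end{proof}

\paragraph*{Cutting with a ball.}
For the rest of this section only $\rho$ matters. Fix constants $h>1$, $D\geq1$ and $\kappa$. Let $\rho$ be a $D$-doubling metric on $P$, and suppose that $P$ is partitioned into classes $P_j$, where $P_j$ is $(\lambda_j,h)$-thin. For $S\subseteq P$ define
\[s(S)=\sum_j\lambda_j^{1/h}|S\cap P_j|^{1-1/h}.\]
By subadditivity, $s(S)\geq|S|^{1-1/h}$.

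\begin{lemma}\label{lem:sep}
There are constants $c<1$ and $\kappa'$ for which the following holds. Given $S\subseteq P$ with $|S|\geq2$, we can compute in polynomial time a partition of $S$ into nonempty sides $S_1,S_2$, and a partition $\cW$ of $S$ into nonempty \emph{cells}, such that
\begin{itemize}
\item[(i)] each side is a single point or satisfies $s(S_i)\leq c\,s(S)$;
\item[(ii)] in a $\kappa$-packed tour of $P$, each cell is incident to at most $\kappa'$ edges between $S_1$ and $S_2$;
\item[(iii)] $\sum_{W\in\cW}\log(1+|W|)=O(s(S))$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $n_j=|S\cap P_j|$ and $s_j=\lambda_j^{1/h}n_j^{1-1/h}$, ignoring classes with $n_j=0$. Give each point of $S\cap P_j$ the mass $s_j/n_j$, and let $\mu$ denote total mass. Thus $\mu(S)=s(S)$. If $S'\subseteq S$ contains a fraction $f_j$ of $S\cap P_j$ for each $j$, then Jensen's inequality gives
\[s(S')=\sum_js_jf_j^{1-1/h}\leq s(S)\big(\mu(S')/\mu(S)\big)^{1-1/h}.\]
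Put $b=1/(2D^3)$ and $c=(1-b)^{1-1/h}$. To prove (i), it suffices that each side is a single point or has mass at most $(1-b)\mu(S)$.

If some point $p$ has mass at least $b\mu(S)$, use $\{p\}$ and $S\setminus\{p\}$ both as the sides and as the cells. At most two tour edges join the sides, and the sum in (iii) is $1+\log|S|=O(s(S))$.

Otherwise, write $B(z,r)=\{p\in S:\rho(z,p)\leq r\}$. Among the balls with center in $S$ and mass at least $b\mu(S)$, choose one of least radius. This radius is positive, so we may rescale $\rho$ and call the ball $B(z,1)$. The set $B(z,2)$ splits into $D^3$ pieces of diameter $1/2$, and by minimality each has mass below $b\mu(S)$. So $\mu(B(z,2))\leq\mu(S)/2$. For every $a\in[1,2]$, the sides $S_1=B(z,a)$ and $S_2=S\setminus S_1$ therefore satisfy (i).

\emph{The cells.} Let $I=\lceil\log|S|\rceil$. For each $j$ and each $0\leq i\leq I$, greedily choose a maximal subset of $P_j\cap B(z,3)$ with pairwise distances greater than $2^{-i-1}$. By thinness it has at most $M_{j,i}=12^h\lambda_j2^{ih}$ points. Assigning every point to a nearest chosen point gives a partition $\cQ_{j,i}$ of $P_j\cap B(z,3)$ into at most $M_{j,i}$ sets of diameter at most $2^{-i}$. These partitions do not depend on $a$.

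For $p\in B(z,3)$, put $\Delta(p)=|\rho(z,p)-a|\leq2$. An edge from $p$ to the other side has length at least $\Delta(p)$. The cells are the nonempty sets in the following list.
\begin{itemize}
\item The set $S\setminus B(z,3)$. An edge from this set to $S_1$ has length at least $1$ and an endpoint in $B(z,2)$. As $B(z,2)$ splits into $D^2$ pieces of diameter $1$, a $\kappa$-packed tour has at most $\kappa D^2$ such edges.
\item The set $\{p\}$ for each $p\in B(z,3)$ with $\Delta(p)\leq2^{-I}$. It is incident to two tour edges.
\item The set $W_Q=\{p\in Q:2^{-i}<\Delta(p)\leq2^{1-i}\}$ for each $j$, $i$ and $Q\in\cQ_{j,i}$. It has diameter at most $2^{-i}$, so a $\kappa$-packed tour has at most $\kappa$ edges from it to the other side.
\end{itemize}
This proves (ii) with $\kappa'=\max(2,\kappa D^2)$.

\emph{The radius.} Choose $a$ uniformly from $[1,2]$. The first cell contributes $O(\log|S|)$ to the sum in (iii). The expected number of cells of the second kind is at most $2^{1-I}|S|\leq2$. For $Q\in\cQ_{j,i}$, the values $\rho(z,p)$ with $p\in Q$ lie in an interval of length $2^{-i}$. Hence $W_Q\neq\emptyset$ with probability at most $5\cdot2^{-i}$. The expected contribution of the cells of the third kind in class $j$ is thus at most $5\sum_i2^{-i}E_i$, where
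\[E_i=\sum_{Q\in\cQ_{j,i}}\log(1+|Q|)\leq\min\big\{n_j,\ M_{j,i}\log(1+n_j/M_{j,i})\big\}.\]
The second bound uses the concavity of the logarithm, and the fact that $M\log(1+n_j/M)$ increases with $M$. Put $x=(n_j/\lambda_j)^{1/h}$, so that $n_j/x=\lambda_jx^{h-1}=s_j$. The indices with $2^i>x$ contribute at most $\sum_{2^i>x}2^{-i}n_j\leq2s_j$ to $\sum_i2^{-i}E_i$. With $y_i=x/2^i$, the other indices contribute at most
\[12^h\lambda_jx^{h-1}\sum_{i:\,y_i\geq1}y_i^{1-h}\log(1+y_i^h)=O(s_j),\]
since $h>1$ and the $y_i$ form a geometric sequence. Summing over $j$ shows that (iii) holds in expectation.

The cells change only when $a$ passes one of the $O(|S|\log|S|)$ values $\rho(z,p)\pm2^{-i}$ with $-1\leq i\leq I$. We try one radius from each of the resulting subintervals of $[1,2]$ and keep the best.
\end{proof}

Let $\cZ(S)$ be the family of subsets of $S$ that have at most $\kappa'$ points in each cell. By (iii), every member has size $O(s(S))$, and
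\[|\cZ(S)|\leq\prod_{W\in\cW}(1+|W|)^{\kappa'}=2^{O(s(S))}.\]
By (ii), for every $\kappa$-packed tour, the endpoints of its edges between $S_1$ and $S_2$ form a member of $\cZ(S)$.

\section{A divide-and-conquer algorithm}\label{sec:alg}

We now prove a statement in which the weights of the instance are arbitrary. Their only connection with $\rho$ is the packing assumption.

\begin{theorem}\label{thm:abstract}
Fix $h>1$, $D$ and $\kappa$. Suppose we are given a TSP instance on $P$ with real edge weights, a $D$-doubling metric $\rho$ on $P$ for which every optimal tour is $\kappa$-packed, and a partition of $P$ into $(\lambda_j,h)$-thin classes $P_j$, together with the numbers $\lambda_j$. Then an optimal tour can be computed in $2^{O(s(P))}$ time.
\end{theorem}

We regard tours as edge sets. A \emph{partial tour} is a tour or the edge set of a collection of vertex-disjoint paths. A family $\cF$ of partial tours \emph{completes} an edge set $E$ if, for some $F\in\cF$, the sets $E$ and $F$ are disjoint and their union is an optimal tour.

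\begin{lemma}\label{lem:reduce}
Let $Y\subseteq P$, and let $\cF$ be a family of partial tours such that each point outside $Y$ has the same degree, $0$ or $2$, in all members. In $|\cF|\,2^{O(|Y|)}n^{O(1)}$ time we can find a subfamily $\Reduce(\cF)$ of size at most $4^{|Y|}$ that completes every set completed by $\cF$.
\end{lemma}

\begin{proof}
Group the members by their degree function. Consider one group, and let $U\subseteq Y$ be its set of points of degree $1$. If $U=\emptyset$, then the group consists of tours or of the empty set, and we keep a lightest member. Otherwise, the paths of each member $F$ define a perfect matching $M(F)$ on $U$. We keep a lightest member for each matching, and then apply Theorem~\ref{thm:rank}.

Suppose that $E$ and a member $F$ of this group partition an optimal tour. Then $E$ consists of paths that define a perfect matching $N$ on $U$, and $M(F)\cup N$ is a single cycle. Some retained $F'$ is no heavier than $F$ and also has this property. Since $F'$ has the same degrees as $F$, the edges of $E$ and $F'$ form a connected $2$-regular multigraph on $P$. As $n\geq3$, this is a tour, and it is optimal.

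Each group retains at most $2^{|U|}$ members. Summing over the degree functions on $Y$ gives $(1+2+1)^{|Y|}$.
\end{proof}

\subsection{Algorithm}

A subproblem consists of a set $S\subseteq P$ and a set $B\subseteq S$ of \emph{boundary points}, which are the points allowed to have tour edges leaving $S$. Algorithm~\ref{alg:main} splits $S$ by Lemma~\ref{lem:sep} and guesses the set $Z$ of endpoints of the edges between the two sides. It does not guess the edges themselves, since there are too many ways to pair up $Z$. It inserts them one at a time and reduces the family after each insertion. The initial call is $\Solve(P,\emptyset)$.

\begin{algorithm}[t]
\caption{$\Solve(S,B)$}\label{alg:main}
\textbf{Input:} Sets $B\subseteq S\subseteq P$\\
\textbf{Output:} At most $4^{|B|}$ partial tours within $S$, each having degree $2$ at all points of $S\setminus B$
\begin{algorithmic}[1]
\If{$|S|=1$} \Return $\{\emptyset\}$ if $B=S$, and the empty family otherwise \EndIf
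\State Compute $S_1$, $S_2$ and $\cZ(S)$ using Lemma~\ref{lem:sep}; set $\cF\gets\emptyset$
\ForAll{$Z\in\cZ(S)$}
  \State $Y\gets B\cup Z$
  \State $\cF_1\gets\Solve(S_1,Y\cap S_1)$; \ $\cF_2\gets\Solve(S_2,Y\cap S_2)$
  \State $\cG\gets\{F_1\cup F_2:F_1\in\cF_1,\ F_2\in\cF_2\}$\label{line:product}
  \ForAll{edges $e$ between $Z\cap S_1$ and $Z\cap S_2$}\label{line:edges}
    \State $\cG\gets\Reduce\big(\cG\cup\{F\cup\{e\}:F\in\cG,\ F\cup\{e\}\text{ is a partial tour}\}\big)$\label{line:insert}
  \EndFor
  \State $\cF\gets\Reduce\big(\cF\cup\{F\in\cG:F\text{ has degree $2$ on }S\setminus B\}\big)$\label{line:collect}
\EndFor
\State \Return $\cF$
\end{algorithmic}
\end{algorithm}

All members of $\cG$ have degree $2$ on $S\setminus Y$ and degree $0$ outside $S$. So Lemma~\ref{lem:reduce} applies with the set $Y$ on line~\ref{line:insert}, and with the set $B$ on line~\ref{line:collect}. In particular, the output has the stated form.

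\paragraph*{Correctness}
For a tour $\tau$, let $\tau[S]$ be the set of its edges with both endpoints in $S$. We prove the following by induction on $|S|$.
\begin{quote}
If $\tau$ is an optimal tour in which every edge leaving $S$ has an endpoint in $B$, then $\Solve(S,B)$ completes $\tau\setminus\tau[S]$.
\end{quote}
If $|S|=1$, the assumption forces $B=S$, and the claim is clear. Otherwise put $E=\tau\setminus\tau[S]$, and let $C$ be the set of edges of $\tau$ between $S_1$ and $S_2$. Since $\tau$ is $\kappa$-packed, the endpoints of $C$ form a set $Z\in\cZ(S)$. Consider the iteration for this $Z$.

The tour $\tau$ satisfies the assumption for $(S_1,Y\cap S_1)$. So we can replace $\tau[S_1]$ by some $F_1\in\cF_1$ and obtain an optimal tour $\tau'$. The edges incident to $S_2$ have not changed, so $\tau'$ satisfies the assumption for $(S_2,Y\cap S_2)$. We can therefore also replace $\tau'[S_2]$ by some $F_2\in\cF_2$. Hence, on line~\ref{line:product}, the family $\cG$ completes $E\cup C$.

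Throughout the loop on line~\ref{line:edges}, the family $\cG$ completes $E\cup C'$, where $C'$ is the set of edges of $C$ not yet processed. Indeed, if $F$ is a witness and the current edge $e$ lies in $C'$, then $F\cup\{e\}$ is a witness for $E\cup(C'\setminus\{e\})$. If $e\notin C'$, then $F$ remains a witness. In both cases $\Reduce$ preserves completion. At the end of the loop, $\cG$ completes $E$. A witness has degree $2$ on $S\setminus B$, because $E$ has no edges there. So it is included on line~\ref{line:collect}, and $\cF$ completes $E$ from then on.

For the initial call, the claim says that the output contains an optimal tour.

\subsection{Analyzing the running time}

\begin{lemma}\label{lem:time}
The call $\Solve(P,\emptyset)$ takes $2^{O(s(P))}$ time.
\end{lemma}

\begin{proof}
The split of $S$ does not depend on $B$. So the sets $S$ that occur form a fixed binary tree with $n$ leaves. By Lemma~\ref{lem:sep}(i), the values $s(S)$ at the internal nodes of any root-to-leaf path sum to $O(s(P))$.

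The number of calls with first argument $S$ is the product of $|\cZ(S')|$ over the proper ancestors $S'$ of $S$, which is $2^{O(s(P))}$. Each set $Y$ is contained in a union of sets $Z$, one from each node on a path from the root, so $|Y|=O(s(P))$. The families $\cF$ and $\cG$ have size $O(4^{|Y|})$. Hence the total time is $2^{O(s(P))}n^{O(1)}$. The polynomial factor is absorbed, as $s(P)\geq n^{1-1/h}$.
\end{proof}

This proves Theorem~\ref{thm:abstract}. The results in the introduction follow by combining it with Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use a single class. In (i) we have $\eta=1$, and $P$ is $(O(\Lambda(k)),h)$-thin. In (ii), the space has some growth $(d,h)$, and by increasing $h$ we may assume that $h>d$. Then $P$ is $(O(1),h/\eta)$-thin, and we can take $\eps=\eta/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\Hyp^d$ has growth $(d,d-1)$, and hence also growth $(d,d-\frac12)$. Theorem~\ref{thm:general}(i) with $h=d-\frac12$ and $k\leq n$ gives the exponent $O(n^{1/h-1/d}n^{1-1/h})=O(n^{1-1/d})$. This proves (i).

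For (ii), take $h=d-1>1$ and $P_j=\{p:2^j\leq k(p)<2^{j+1}\}$ for $j\geq0$. Lemma~\ref{lem:main} lets us take $\lambda_j=O(2^{j/d})$. Let $N_j\geq|P_j|$ be the number of points of density at least $2^j$. Using $N^{1-1/h}\leq\sum_{i=1}^Ni^{-1/h}$, we get
\[s(P)=O\Big(\sum_j2^{j/(dh)}\sum_{i=1}^{N_j}i^{-1/h}\Big)=O\Big(\sum_{i=1}^ni^{-1/h}\sum_{j:\,2^j\leq k_i}2^{j/(dh)}\Big)=O(\sigma(P)).\]
Finally, an $\alpha$-spaced set has $k_1=O(\max(1,1/\alpha)^d)$, and $\sum_{i\leq n}i^{-1/h}=O(n^{1-1/h})$.
\end{proof}

\begin{remark}
In a doubling geodesic space such as $\Reals^d$, the proof of Lemma~\ref{lem:local} works at every scale. So optimal tours are $O(1)$-packed for the original metric. Theorem~\ref{thm:abstract} then solves TSP on $(O(1),h)$-thin subsets of such a space in $2^{O(n^{1-1/h})}$ time, for every $h>1$. In $\Reals^d$ this removes the logarithm from the $2^{O(n^{1-1/h}\log n)}$ bound of Sidiropoulos and Sridhar~\cite{SS} for sets of fractal dimension $h$.
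\end{remark}

\section{Lower bound for all spacings}\label{sec:lower}

For $0\leq\beta\leq1/d$, Theorem~\ref{thm:main} solves $\Omega(n^{-\beta})$-spaced instances in $2^{O(n^\gamma)}$ time, where
\[\gamma=\frac{d-2+\beta}{d-1}.\]
This value ranges from $1-1/(d-1)$ to $1-1/d$. At these two ends, hardness can be derived from Euclidean constructions~\cite{Framework,KBinter,KB}. We prove it for the whole range.

\begin{theorem}\label{thm:lower}
Fix $d\geq3$ and a rational $\beta\in[0,1/d]$. There is a polynomial time reduction from 3-SAT formulas of size $m$ to TSP on $\Omega(n^{-\beta})$-spaced sets of $n$ points in $\Hyp^d$, where $n^\gamma=O(m)$. Consequently, under SH these instances cannot be solved in $2^{O(n^{\gamma-\eps})}$ time for any $\eps>0$.
\end{theorem}

As in~\cite{Itai,Framework}, the reduction passes through Hamiltonian cycles in induced grid graphs. We construct a grid graph in a flat box, and then realize it as a contact graph of hyperbolic balls. By a standard transformation of linear size~\cite{Tovey}, we may assume that every variable occurs at most three times and that every clause has at most three literals.

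\paragraph*{Rings and links.}
We build a multigraph from disjoint even cycles, called \emph{rings}, and a perfect matching on their vertices, whose edges are called \emph{links}.

Each variable gets a ring with edges $e_0,\dots,e_{17}$ in cyclic order. The matching formed by the even edges represents the value true, and the odd edges represent false. The six edges $e_0,e_3,\dots,e_{15}$ are \emph{ports}. Each positive occurrence of the variable is assigned its own odd port, and each negative occurrence its own even port. An assigned port thus lies in the chosen matching exactly when its literal is false. For a clause with ports $a_1b_1,\dots,a_rb_r$, add the links $b_ia_{i+1}$, with indices taken modulo $r$.

Call a vertex of a variable ring \emph{free} if it is not on an assigned port. Pair up the free vertices arbitrarily. For each pair $u,v$, add a ring $w_1w_2w_3w_4$, called a \emph{switch}, and the links $uw_1$ and $vw_2$. Order the switches cyclically, and link $w_4$ of each switch to $w_3$ of the next one. There are $\Theta(m)$ links in total.

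\begin{lemma}\label{lem:rings}
Let $G$ be obtained by replacing each link by a path with at least one inner vertex. Then $G$ is Hamiltonian if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
A Hamiltonian cycle must use all these paths. It therefore corresponds to a choice of a perfect matching on each ring that forms a single cycle together with the links. Such a choice defines an assignment. If the assignment falsified a clause, then the ports and links of that clause would form a cycle that misses the switches. So the formula is satisfiable.

Conversely, take the matchings given by a satisfying assignment, and choose $\{w_1w_2,w_3w_4\}$ in every switch. With the links, these edges form disjoint cycles. One of them, the \emph{backbone}, passes through exactly the vertices $w_3$ and $w_4$ of all switches. Every other cycle contains an edge $w_1w_2$. Otherwise it would have no free vertex, so it would alternate between assigned ports and the links of one clause, and that clause would be false. For each cycle other than the backbone, choose one switch whose edge $w_1w_2$ lies on it, and change the matching of that switch to $\{w_2w_3,w_4w_1\}$. Each change merges one cycle into the backbone, so we end with a single cycle.
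\end{proof}

\paragraph*{Drawing the graph in a flat box.}
The next lemma adapts the wiring technique of~\cite{Framework} to boxes with one short side. Two points of $\Ints^d$ are adjacent if their Euclidean distance is $1$.

\begin{lemma}\label{lem:grid}
Let $L\geq H\geq1$ be integers with $L^{d-2}H\geq m$. In time polynomial in $L$ we can construct a graph $G$ as in Lemma~\ref{lem:rings} that is an induced subgraph of $\Ints^d$ and has $\Omega(mL)$ vertices. It lies in a box with side $O(H)$ in direction $x_d$ and sides $O(L)$ in all other directions.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $(d-1)$-dimensional grid $[L]^{d-2}\times[cH]$, with coordinates $x_2,\dots,x_d$. Here $c$ is an even constant, large enough that each ring can be given its own run of $19$ consecutive nodes in direction $x_d$. The points $(0,4v)$ with $v\in\Gamma$ are \emph{terminals}.

We first draw the rings in the half-space $x_1\leq0$ and connect each ring vertex to its own terminal. Take the terminal in the middle of the ring's run as the origin, and use only the directions $x_1,x_2,x_d$. In the plane $x_d=0$, draw the ring as the boundary of $[-11,-4]\times[0,2]$ or of $[-5,-4]\times[0,1]$. Paths leave its vertices alternately upwards and downwards in direction $x_d$. On each side, give the paths distinct heights $|x_d|\in\{4,8,\dots,36\}$, with smaller heights for larger $x_1$. On reaching its height, a path moves in direction $x_1$ to $x_1=-2$, then in direction $x_2$ to $x_2=0$, and then in direction $x_1$ to a terminal.

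These paths create no extra adjacencies. Paths on the same side start at nonadjacent points. Their horizontal parts have different heights, and by the order of the heights each stays at distance at least $2$ from the other vertical parts. The drawings for different rings are also at distance at least $2$.

It remains to join the terminals in pairs, as prescribed by the links. Place a token at each node of $\Gamma$. Alon, Chung and Graham~\cite{ACG} showed that any permutation of the tokens on a grid of fixed dimension can be realized by a number of rounds that is linear in the longest side, where each round swaps tokens along the edges of a matching. The rounds can be found in polynomial time. Since $\Gamma$ has a perfect matching, we can use this to bring the two tokens of every link to adjacent nodes. We add idle rounds so that there are $\Theta(L)$ rounds.

Trace the tokens of the links by vertex-disjoint grid paths, starting at $x_1=0$. Node $v$ is represented by position $2v$, and each round advances $x_1$ by three. A token that is not swapped just advances. For a swap of $v$ and $v+e$, where $e$ is a standard basis vector, let $f$ be another standard basis vector of $\Ints^{d-1}$; it exists because $d\geq3$.
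\begin{itemize}
\item The token from $v$ advances by one, moves by $f$ and then by $2e$, advances by two, and moves by $-f$.
\item The token from $v+e$ advances by two, moves by $-2e$, and advances by one.
\end{itemize}
These two paths are disjoint. They use only positions in $2v+\{0,1\}^{d-1}$ and $2(v+e)+\{0,1\}^{d-1}$, so they avoid all other paths. After the last round, advance once more and join the two paths of each link by a straight segment. Finally, scale this part of the drawing by $2$, subdividing every edge. The paths are now induced and mutually nonadjacent, and they start at the terminals. Each link has length $\Omega(L)$.
\end{proof}

\paragraph*{Realizing the graph in $\Hyp^d$.}
We use the upper half-space model, where lengths are given by $\|dx\|/x_d$. In this model Euclidean balls are also hyperbolic balls. This lets us use the grid exactly, even though its edges have different hyperbolic lengths at different heights.

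\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $N=m^{1/\gamma}$, $H=\lceil N^\beta\rceil$ and $L=\lceil N^{(1-\beta)/(d-1)}\rceil$. Then $H\leq L$ because $\beta\leq1/d$, and $L^{d-2}H\geq N^\gamma=m$. The graph $G$ of Lemma~\ref{lem:grid} has $n=\Theta(N)$ vertices, since both $mL$ and $L^{d-1}H$ are $\Theta(N)$.

Translate $G$ so that its last coordinates lie in $[H',2H']$ for an integer $H'=\Theta(H)$. The Euclidean ball of radius $1/2$ around a vertex $v$ is the hyperbolic ball with center and radius
\[p_v=\Big(v_1,\dots,v_{d-1},\sqrt{v_d^2-1/4}\Big),\qquad r_v=\frac12\ln\frac{2v_d+1}{2v_d-1}=\Theta(1/H).\]
These balls have disjoint interiors. If $u$ and $v$ are adjacent in $G$, their balls touch, so $|p_up_v|=r_u+r_v$. Otherwise, the Euclidean distance between the balls is at least $\sqrt2-1$. A curve from one to the other must then cover this Euclidean distance at heights below $2H'+1$. Hence $|p_up_v|\geq r_u+r_v+\xi$, where $\xi=(\sqrt2-1)/(2H'+1)$.

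The set $P=\{p_v\}$ is therefore $\Omega(1/H)=\Omega(n^{-\beta})$-spaced. If $G$ is Hamiltonian, then $P$ has a tour of length $2\sum_vr_v$. If not, every tour has length at least $2\sum_vr_v+\xi$. As $\xi$ is inverse polynomial, we can round the coordinates and the threshold $2\sum_vr_v+\xi/2$ to $O(\log m)$ bits without changing the answer or the order of the spacing. Lemma~\ref{lem:rings} completes the reduction.

An algorithm with running time $2^{O(n^{\gamma-\eps})}$, where $0<\eps<\gamma$, would now decide 3-SAT in $2^{O(m^{1-\eps/\gamma})}$ time.
\end{proof}

\section{Conclusion}

Shortest tours in negatively curved spaces satisfy the Packing Property once they are measured in a suitable second metric. In $\Hyp^d$ this gives the Euclidean running time for all point sets. For $d\geq3$ it also saves a full dimension on well-spaced sets, and under SH the resulting power of $n$ is optimal at every intermediate spacing. We close with three questions.

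\begin{itemize}
\item \textbf{Other negatively curved spaces.} Our lower bound is specific to $\Hyp^d$. In general the growth exponent $h$ is only an upper bound, since $\rho$ may be replaced by any doubling metric for which optimal tours are packed. Is the best exponent for well-spaced sets determined by the conformal dimension of the boundary? The separator bounds of~\cite{HMT} point in this direction.
\item \textbf{Space.} The families of partial tours take exponential space. Can the running times of Theorem~\ref{thm:main} be achieved in polynomial space?
\item \textbf{Steiner trees.} Our separator relies on knowing all vertices of the solution in advance. Is there a comparable algorithm for the Steiner tree problem in $\Hyp^d$?
\end{itemize}

\end{document}
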